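\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Injectivity of the period map]{Injectivity of the period map for non-symplectic automorphisms of manifolds of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The period map of manifolds of $K3^{[n]}$-type with a non-symplectic automorphism of prime order $p\geq 3$ is known to be injective on the locus of $K(T)$-general pairs. For all $n$ and $p$, we list the actions on cohomology for which this generality assumption can be dropped. For every other action the Torelli theorem fails even without markings: there are deformation equivalent pairs with the same period which are not isomorphic.
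\end{abstract}

\maketitle

\section{Introduction}

Non-symplectic automorphisms of odd prime order $p$ on irreducible holomorphic symplectic (IHS) manifolds of $K3^{[n]}$-type are classified up to deformation and birational conjugation. After the work on fourfolds begun in \cite{BCS} and the results of \cite{CC} in higher dimension, Brandhorst and Cattaneo \cite{BC} treated all $n$. Here we ask when a pair $(X,\sigma)$ can be recovered, inside its deformation class, from its period.

Let $L$ be the second cohomology lattice, $\rho$ an isometry of $L$ of order $p$, $T$ its invariant lattice and $S=T^\perp$. Let $\cM_T^{\rho,\xi}$ be the space of $(\rho,T)$-polarized marked pairs: these lie in a fixed component of the marked moduli space, and $\rho$ is induced on them by an automorphism $\sigma$ which multiplies the symplectic form by the primitive $p$-th root of unity $\xi$. Boissi\`ere, Camere and Sarti \cite[Theorems 4.5 and 5.6]{Ball} proved that the period map $\cP$ sends $\cM_T^{\rho,\xi}$ onto the complement of a hyperplane arrangement $\Delta$ in a complex ball $\Omega_T^{\rho,\xi}$. They obtained a bijection after removing a second arrangement $\Delta'$ and keeping only the \emph{$K(T)$-general} pairs, those whose invariant K\"ahler cone is a whole chamber $K(T)$ of the positive cone of $T$. The extension of this result to other deformation types in \cite{BC} keeps the generality assumption.

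For $K3$ surfaces the marked period map need not be injective on a connected component, but the period always determines the pair $(X,\sigma)$, see \cite{DK} and \cite[\S 2]{AEH}. For involutions on manifolds of $K3^{[n]}$-type, Joumaah \cite[Example 10.8]{Joumaah} found an example where it does not. In this paper we settle the question for all odd primes and all $n$.

\begin{theorem}\label{main}
Let $n\geq2$, let $p\geq3$ be a prime and assume that $\cM_T^{\rho,\xi}$ is not empty. Write $\rk S=m(p-1)$ and $\discr S=p^a$. The following are equivalent.
\begin{enumerate}
\item[(1)] Every pair in $\cM_T^{\rho,\xi}$ is $K(T)$-general for some chamber $K(T)$.
\item[(2)] The period map is a bijection from each connected component of $\cM_T^{\rho,\xi}$ onto $\Omega_T^{\rho,\xi}\setminus\Delta$.
\item[(3)] If two points of one connected component of $\cM_T^{\rho,\xi}$ have the same period, the underlying unmarked pairs $(X,\sigma)$ and $(X',\sigma')$ are isomorphic.
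\item[(4)] One of the following holds:
\begin{enumerate}
\item[(a)] $m=1$;
\item[(b)] $\rk T=1$;
\item[(c)] $a=0$;
\item[(d)] $a=1$, $p=3$, $m\in\{3,7\}$ and $n\in\{2,3\}$;
\item[(e)] $a=1$, $p\nmid\discr T$, and either $p=3$ and $n\in\{4,7,13,16,22,25\}$, or $p=5$ and $n\in\{6,21,31\}$, or $p=7$ and $n=22$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In \S\ref{jumping} we study the walls along which the invariant K\"ahler cone shrinks at special periods. We use the description of the ample cone in \cite{BM,BHT,Mongardi} and, as in \cite{BC}, the hermitian structure of $S$. Walls of the same nature define the small cones of Alexeev and Engel \cite{AE} for lattice polarized $K3$ surfaces. In \S\ref{injective} we prove $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(4)$ is harder, since a flop of $X$ may be isomorphic to $X$ and a chamber may have infinitely many symmetries. We control these symmetries in \S\ref{symmetries} and complete the proof in \S\ref{failure}. Finally, in \S\ref{examples} we exhibit $n$ non-isomorphic pairs with the same period.

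\section{Preliminary notions}

\subsection{Lattices}\label{lattices}

We write $A_N=N^\vee/N$ for the discriminant group of a lattice $N$, and $\dv x$ for the positive generator of $(x,N)$. Root lattices are negative definite, a \emph{root} has square $-2$, and $|w|^2=-w^2$ when $w^2\leq0$. A \emph{twisted root} of an even $p$-elementary lattice $N$ is a vector $\lambda\in N^\vee$ with $\lambda^2=-2/p$; then $p\lambda$ is primitive in $N$. Put
\[
H_5=\begin{pmatrix}-2&3\\3&-2\end{pmatrix},\qquad K_7=\begin{pmatrix}-4&1\\1&-2\end{pmatrix},
\]
and let $Q$ be the even overlattice of index three of $A_2\oplus A_2(5)$. The lattices $U(p)$, $A_2$, $H_5$, $K_7$ and $Q$ have twisted roots. Those of $Q$ generate $A_Q\cong(\IZ/5\IZ)^2$, and $H_5^\vee\cong H_5(1/5)$ has a basis of twisted roots.

The squared covering radii of $A_2$, $K_7$, $E_6$, $E_8$ are $2/3$, $8/7$, $4/3$, $1$. The projection of $Q$ to the plane $A_2(5)_\IR$ has kernel $A_2$, and its image is a hexagonal lattice with minimum $10/3$. Hence the squared covering radius of $Q$ is at most $10/9+2/3<2$. Moreover, every translate of $Q$ in $Q_\IR$ contains vectors $w$ with $|w|^2\leq 10/3+2/3=4$ whose projections span this plane: lift the vertices of a Delaunay triangle containing the origin.

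Let $N=U\oplus W$, with $W$ negative definite and $E,E'$ the standard basis of $U$. If $x\in N_\IR$ and $\alpha=(x,E)>0$, define $w_x\in W_\IR$ by $x/\alpha\equiv E'+w_x \pmod{\IR E}$. For $z\equiv E'+w\pmod{\IR E}$, expanding $(x/\alpha-z)^2$ gives
\begin{equation}\label{horo}
x^2=2\alpha(x,z)-\alpha^2\bigl(z^2+|w-w_x|^2\bigr).
\end{equation}

\subsection{$K3$ surfaces with a non-symplectic automorphism}\label{K3}

Let $N$ be an even hyperbolic $p$-elementary lattice of rank $22-m(p-1)$ and discriminant $p^{a'}$, where $m\geq2$ and $g:=(m-a')/2$ is a non-negative integer. We use the following facts from \cite[Theorems 0.1, 1.1, 2.4 and \S 9]{AST}. The lattice $N$ is determined by $(p,m,a')$. It is the N\'eron--Severi lattice of a $K3$ surface $\Sigma$ with a non-symplectic automorphism $\tau$ of order $p$ acting trivially on $N$. The fixed locus of $\tau$ consists of a curve of genus $g$ and possibly rational curves and points, except when $(p,m,a')$ is one of
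\begin{equation}\label{nocurve}
(3,7,7),\quad(5,4,4),\quad(7,3,3),\quad(11,2,2),
\end{equation}
where it is finite. In the first two of these cases there are at least three fixed points, and at one of them the differential of $\tau$ is a scalar.

The list of these lattices shows two more things. If $a'\geq1$, then $N$ has a summand $U(p)$, $A_2$, $H_5$ or $K_7$, hence a twisted root, unless it is $U\oplus E_6$ or $U\oplus E_6\oplus E_8$. These two lattices have invariants $(3,7,1)$ and $(3,3,1)$, and for both $\tau$ fixes a rational curve. If $\rk N\geq3$ and $\tau$ fixes a curve, then $N$ has a root.

\begin{lemma}\label{nef}
Suppose that $a'\geq1$ and $N\not\cong U(3)$, and let $R$ be an irreducible curve fixed pointwise by $\tau$. Then $(C,R)\leq1$ for every $(-2)$-curve $C$. Let $x\in N_\IR$ and $\theta\geq0$ satisfy $(x,C)\geq\theta$ for all $(-2)$-curves $C$, and for $C=R$ if $R$ is elliptic. Then $x-\theta R$ is nef, and
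\[
x^2\geq4\theta^2,\qquad x^2\geq2\theta(x,R),\qquad x^2\geq (2g-2)\theta^2
\]
when $R$ has genus $0$, $1$, $g\geq2$ respectively. In all cases $x^2\geq2\theta^2$.
\end{lemma}

\begin{proof}
Every $(-2)$-curve $C$ is $\tau$-invariant. If it is fixed pointwise, then $(C,R)\leq0$. Otherwise $C$ is transversal to $R$, and the multiplier of $\tau|_C$ at a point of $C\cap R$ is the eigenvalue of $\tau$ on the symplectic form. The two multipliers of $\tau|_C$ are inverse to each other and $p$ is odd, so $(C,R)\leq1$.

The $(-2)$-curves generate the closed cone of curves. This is clear for $H_5$, and it holds on any $K3$ surface of Picard number at least three containing a $(-2)$-curve \cite{Kovacs}. Hence $x-\theta R$ is nef. The first two inequalities follow from $(x-\theta R)^2\geq0$, and the third from the fact that $R$ is nef.
\end{proof}

\subsection{IHS manifolds and $(\rho,T)$-polarizations}\label{IHS}

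Put $k=n-1$ and $\Omega=\Omega_T^{\rho,\xi}$. The chosen component of the marked moduli space determines an identification $L=v^\perp\subset\Lambda$, where $\Lambda=U^{\oplus4}\oplus E_8^{\oplus2}$ and $v$ is primitive with $v^2=2k$. Monodromy operators extend to isometries of $\Lambda$ sending $v$ to $\pm v$ \cite[\S 9]{Markman}. In particular $\rho$ extends and fixes $v$. Let $M$ be its invariant lattice in $\Lambda$, so that $M=S^\perp$ and $T=v^\perp\cap M$. We denote by $s_M$ and $s_T$ the orthogonal projections of a vector $s$, and by $C_T$ the positive cone of $T$. For $\omega\in\Omega$ we put $\Lambda_\omega=\Lambda\cap\omega^\perp$. It contains $M$, and $S\cap\omega^\perp$ is negative definite.

\begin{defi}
A class $s\in\Lambda\setminus\IZ v$ is \emph{admissible} if $(s+jv)^2\geq-2$ for all $j\in\IZ$.
\end{defi}

The minimum of $(s+jv)^2$ is attained when $|(s+jv,v)|\leq k$. So the theorem of Bayer, Hassett and Tschinkel \cite[Theorem 1]{BHT}, together with the Torelli theorem \cite[Theorem 5.16]{Markman} and \cite[Theorem 6.2]{AV}, says the following. The marked pairs with period $\omega$ correspond bijectively, through their ample cones, to the regions cut in the positive cone of $L\cap\omega^\perp$ by the hyperplanes $s^\perp$ with $s\in\Lambda_\omega$ admissible. Such a pair is $(\rho,T)$-polarized exactly when its ample cone meets $T_\IR$ \cite[Theorem 1.3]{Markman}. Thus $\omega\in\Delta$ if and only if $\Lambda_\omega$ contains an admissible class with $s_T=0$.

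\begin{defi}
Let $\omega\in\Omega\setminus\Delta$. An \emph{$\omega$-wall} is a non-empty set $s^\perp\cap C_T$ with $s\in\Lambda_\omega$ admissible; we denote it simply by $s^\perp$. It is an \emph{invariant wall} if it can be defined by an admissible class of $M$, and a \emph{jumping wall} otherwise. The \emph{chambers} are the components of the complement in $C_T$ of the invariant walls, and the \emph{$\omega$-chambers} are those of the complement of the $\omega$-walls.
\end{defi}

The $\omega$-walls are locally finite, since $s_T^2\geq-2-k/2$. The fibre of $\cP$ over $\omega$ is in bijection with the set of $\omega$-chambers, and the chambers are the cones $K(T)$ of \cite{Ball}. Hence condition (1) of Theorem \ref{main} means that there is no jumping wall. Note that an admissible $s\in\Lambda_\omega$ defining a jumping wall has $s_M\notin M$, because $(s_M+jv)^2\geq(s+jv)^2$.

For a chamber $K$, let $\cM_K$ be the open set of pairs whose invariant ample cone lies in $K$. The periods with $\Lambda_\omega=M$ form a connected dense subset of $\Omega$, over which the local isomorphism $\cP|_{\cM_K}$ is bijective. So the $\cM_K$ are the connected components of $\cM_T^{\rho,\xi}$.

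By \cite[Theorem 1.1]{BC}, $M$ is $p$-elementary of signature $(2,22-m(p-1))$ and discriminant $p^a$, the integer $m-a$ is even and non-negative, and $(p,m,a)$ determines the genus of $M$. The divisibility of $v$ in $M$ is $1$ or $p$, and $\discr T=2kp^a/(\dv v)^2$. If $m\geq2$ and $\rk T\geq2$, then $p\leq11$ and $M$ lies in the genus of $U\oplus N$, with $N$ as in \S\ref{K3} and $a'=a$, except when $(p,m,a)$ is one of
\begin{equation}\label{noU}
(3,10,4),\quad(3,9,5),\quad(3,8,6),\quad(5,5,3).
\end{equation}
In these cases it lies in the genus of $U(p)\oplus N$, where $N$ is $U(3)$, $U(3)\oplus A_2$, $U(3)\oplus A_2^{\oplus2}$, $H_5$ respectively. The form $A_M$ is isotropic if and only if $a\geq3$ or $(p,m,a)$ is one of
\begin{equation}\label{split}
(3,2,2),\quad(3,6,2),\quad(3,10,2),\quad(7,2,2),\quad(11,2,2).
\end{equation}

\section{The jumping walls}\label{jumping}

In this section $m\geq2$. Put $\cO=\IZ[\xi]$, $\pi=1-\xi$ and $\eta_i=\xi^i+\xi^{-i}$, and let $\Tr$ be the trace of $\IQ(\xi)$ over $\IQ$. Letting $\xi$ act as $\rho$, the lattice $S^\vee$ becomes an $\cO$-module of rank $m$ with the hermitian form
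\[
\Phi(x,y)=\sum_{i=0}^{p-1}(x,\rho^iy)\xi^i,\qquad (x,y)=\tfrac1p\Tr\Phi(x,y).
\]
Since $\Lambda$ is unimodular, it projects onto $M^\vee$ and onto $S^\vee$, and it identifies $A_M$ with $A_S$. If $s=\lambda+\mu$ and $s'=\lambda'+\mu'$ belong to $\Lambda\subset M^\vee\oplus S^\vee$, then $\pi\mu=s-\rho s\in S$ and
\[
\Phi(\mu,\mu')=\sum_i(s,\rho^is')\xi^i,\qquad p(\lambda,\lambda')=\sum_i(s,\rho^is').
\]
In particular $\Phi(\mu,\mu')\equiv p(\lambda,\lambda')\pmod\pi$, and $p\lambda^2$ is even. As the different of $\cO$ is $\pi^{p-2}\cO$, we have $S=\{x\in S_\IQ\mid\Phi(x,S^\vee)\subset\pi\cO\}$.

\begin{lemma}\label{realize}
Let $q<m$ and let $\lambda_1,\dots,\lambda_q\in M^\vee$ be linearly independent in $A_M$. Let $B$ be a totally negative definite hermitian $q\times q$ matrix over $\cO$ with $B_{ij}\equiv p(\lambda_i,\lambda_j)\pmod\pi$. Assume that $q=1$, or that $q=2$ and $\det B$ is a unit of $\cO[1/p]$. Then there are $s_i=\lambda_i+\mu_i\in\Lambda$ and $\omega\in\Omega$ such that
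\[
\Phi(\mu_i,\mu_j)=B_{ij},\qquad S^\vee\cap\omega^\perp=\sum\cO\mu_i,\qquad S\cap\omega^\perp=\sum\pi\cO\mu_i.
\]
\end{lemma}

\begin{proof}
We look for vectors $\mu_i\in S^\vee$, in the classes corresponding to the $\lambda_i$, which have Gram matrix $B$ and span a primitive submodule. We first do this locally.

At a prime $\ell\neq p$ the lattice $S^\vee\otimes\IZ_\ell$ is unimodular over an unramified quadratic algebra, and such hermitian lattices are determined by their rank \cite{Jacobowitz}. So it has an orthogonal summand $B$ if $q=2$, and $\left(\begin{smallmatrix}B&1\\1&0\end{smallmatrix}\right)$ if $q=1$.

At $p$, take any $\mu_i$ in the prescribed classes. They are part of a basis of $S^\vee\otimes\IZ_p$, because $\pi S^\vee\subset S$. Hence there are $x_i\in S\otimes\IZ_p$ with $\Phi(x_i,\mu_j)=\pi\delta_{ij}$. If $q=2$, we add a multiple of $x_2$ to $\mu_1$ to get $\Phi(\mu_1,\mu_2)=B_{12}$, and we choose the $x_i$ again. A real element divisible by $\pi$ is divisible by $\pi\bar\pi$, so the Gram matrix $B_0$ of the $\mu_i$ is now congruent to $B$ modulo $\pi\bar\pi$. For an integral hermitian matrix $Y$, the vectors $\mu_i+\frac12\bar\pi\sum_jY_{ij}x_j$ have Gram matrix $B_0+\pi\bar\pi(Y+\frac14YGY)$, where the Gram matrix $G$ of the $x_i$ is divisible by $\pi$. By successive approximation we can make this equal to $B$.

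By the Hasse principle, $B$ is the Gram matrix of some vectors of $S_\IQ$. Since $q<m$, Witt's theorem shows that each local special unitary group acts transitively on the $q$-tuples with Gram matrix $B$. Our local conditions are open and $\Phi$ is indefinite, so strong approximation \cite{Shimura} gives a global solution.

The $\mu_i$ span a negative definite submodule, so $\Omega$ has points orthogonal to them. A very general such point is orthogonal to no other rational vector of $S_\IQ$ than those in the $\IQ(\xi)$-span of the $\mu_i$. The last equality follows from the independence of the $\mu_i$ in $A_S$.
\end{proof}

For $q=1$ we have $\Tr B\equiv-B\pmod \pi$, so the congruence on $B$ just says that $s_1^2=\lambda_1^2+\frac1p\Tr B$ is an integer.

\begin{prop}\label{walls}\leavevmode
\begin{enumerate}
\item[(i)] If $\omega\notin\Delta$ and $s\in\Lambda_\omega\setminus M$ satisfies $s^2\geq-2$, then $s_M^2\geq-2/p$.
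\item[(ii)] If $\lambda\in M^\vee\setminus(M+\IQ v)$ satisfies $\lambda^2\geq-2/p$, then there are $\omega\notin\Delta$ and a root $s\in\Lambda_\omega$ with $s_M=\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $0<i<p$ the vector $s-\rho^is\in S\cap\omega^\perp$ is non-zero and is not a root. So its square is at most $-4$, that is $(s,\rho^is)\geq s^2+2\geq0$. Hence $ps_M^2\geq s^2\geq-2$.

(ii) Write $p\lambda^2+2=e(p-1)+2i$ with $e\geq0$ and $0\leq i<(p-1)/2$. Define
\[
\beta_0=2,\qquad\beta_1=2-\eta_1\quad(p\geq5),\qquad\beta_{(p-3)/2}=3+\eta_1\quad(p=7,11),
\]
and for $p=11$ put $\beta_2=2-\eta_1-\eta_3$ and $\beta_3=3+\eta_1+\eta_2$. These numbers are totally positive; the least conjugates of the last two are $0.60\ldots$ and $0.79\ldots$. We have $\Tr\beta_i=2(p-1)+2i$. Their norms $N_i$ from the real subfield to $\IQ$ are, in the same order, $2^{(p-1)/2}$, $p$, $13$ or $89$, $23$ and $43$.

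Lemma \ref{realize} with $B=-e-\beta_i$ gives $\omega$ and a root $s=\lambda+\mu$. For $0\neq\nu\in\pi\cO$, the inequality between arithmetic and geometric means gives
\[
|\nu\mu|^2=\tfrac1p\Tr(-B\nu\bar\nu)\geq\tfrac{p-1}{p}(pN_i)^{2/(p-1)}>2.
\]
So $S\cap\omega^\perp$ has no root. If $s'\in\Lambda_\omega$ has $s'_T=0$, then $s'_M$ lies in $\IQ v\cap(M+\IZ\lambda)=\IZ v$. Thus $s'\in S+\IZ v$, and $s'$ is not admissible. Therefore $\omega\notin\Delta$.
\end{proof}

\begin{cor}\label{perchamber}
Suppose that $\dv v=1$, which holds whenever $p\nmid n-1$, and let $K$ be a chamber. Then $\cP\colon\cM_K\to\Omega\setminus\Delta$ is bijective if and only if $K$ meets no hyperplane $\lambda^\perp$ with
\[
\lambda\in M^\vee\setminus M,\qquad\lambda^2\geq-2/p,\qquad|(\lambda,v)|\leq n-1.
\]
\end{cor}

\begin{proof}
This follows from Proposition \ref{walls}, because $M^\vee\cap(M+\IQ v)=M$.
\end{proof}

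When $\dv v=p$ we write $k=p\kappa$. If moreover $a=1$, then $v/p$ generates $A_M$, so that $p\nmid\kappa$ and Proposition \ref{walls}(ii) gives nothing. In this case we consider classes $s=u+y$ with $u\in M$, $(u,v)=pc$ and $y_M=jv/p$. They satisfy $s_T=u_T$ and
\begin{equation}\label{uy}
s^2=u^2+y^2+2jc,\qquad (s-v)^2=u^2+y^2+2(p-2j)\kappa-2(p-j)c.
\end{equation}

\begin{lemma}\label{table}
Suppose that $a=1$ and $\dv v=p$. For each row below there are $\omega\notin\Delta$ and $y\in\Lambda_\omega$ with $y_M=jv/p$ and the given square. If $u\in M$ satisfies $u^2=-4$ and $(u,v)=pc$, then $u+y$ is admissible.
\[
\begin{array}{c|c|c|c|c|c}
p&\kappa&j&y^2&c&-B\\\hline
3&\geq9&1&-4&3&\kappa+6\\
5&\geq9&2&-4&2&2\kappa+5\\
7&\geq7&3&-4&1&3\kappa+5+\eta_1\\
7&5&2&-6&2&14+\eta_1\\
7&6&2&-6&2&15\\
5&11&1&-10&6&18
\end{array}
\]
\end{lemma}

\begin{proof}
Lemma \ref{realize}, applied to $jv/p$ and $B$, gives $\omega$ and $y=jv/p+\mu$, with $y^2=(2j^2\kappa+\Tr B)/p$ as in the table. Up to sign and modulo $v$, a class $y'\in\Lambda_\omega\setminus\IZ v$ with $y'_T=0$ has the form $j'v/p+\nu\mu$, where $0\leq j'\leq(p-1)/2$, $0\neq\nu\in\cO$ and $j\nu\equiv j'\pmod\pi$. Let $\beta$ be the least conjugate of $-B$. To get $y'^2<-2$ it is enough that
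\[
\beta\Tr(\nu\bar\nu)>2j'^2\kappa+2p.
\]
For $\nu=\sum a_i\xi^i$ we have $\Tr(\nu\bar\nu)=p\sum a_i^2-(\sum a_i)^2$. This is at least $p-1$, and at least $2(p-2)$ if $\nu\equiv\pm2\pmod\pi$. Since the conjugates of $\eta_1$ exceed $-2$, the first bound suffices, except in the last three rows when $j'=(p-1)/2$. There $\nu\equiv\pm2$ and the second bound suffices. So $\omega\notin\Delta$. The last claim follows from \eqref{uy}, as $0\leq(u+y,v)\leq2k$.
\end{proof}

\section{The cases of injectivity}\label{injective}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem \ref{main} follow from \S\ref{IHS}. The next statement gives $(4)\Rightarrow(1)$.

\begin{prop}
In the cases {\rm(a)--(e)} there is no jumping wall.
\end{prop}

\begin{proof}
In case (a) the representation $S_\IQ$ is irreducible, so $\Lambda_\omega=M$. In case (b) the cone $C_T$ is a ray. In case (c) we have $M^\vee=M$. So assume that $m\geq2$, and let $s\in\Lambda_\omega$ be an admissible class defining a jumping wall.

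In case (d) we may suppose that $0\leq(s,v)\leq k$. The discriminant form of $M$ is that of $E_6$, so $s_M^2\in2/3+2\IZ$, and $s_M^2\geq2/3$ by Proposition \ref{walls}(i). On the other hand $s_T^2<0$ means that $2ks_M^2<(s,v)^2\leq k^2$. This is impossible for $k=1$. For $k=2$ it forces $s_M^2=2/3$ and $(s,v)=2$. Then $3s_M-v\in M$ is a root whose product with $v$ is $2$, and it defines the same wall, a contradiction.

In case (e) we have $\dv v=p$. After changing the sign of $s$ and adding a multiple of $v$, we can write $s=u+y$ as in \eqref{uy}, with $|(u,v)|\leq k$ and $1\leq j\leq(p-1)/2$. The class $u$ is not admissible because the wall is jumping, and $y$ is not admissible because $\omega\notin\Delta$. So $u^2\leq-4$ and $y^2\leq-4$, and \eqref{uy} gives
\[
jc\geq3,\qquad(p-2j)\kappa\geq(p-j)c+3.
\]
There is no solution for $p=3$ and $\kappa\leq8$, nor for $p=7$ and $\kappa=3$. For $p=5$ and $\kappa\in\{1,4,6\}$ the only solution is $\kappa=6$, $j=1$, $c=3$, and then $y^2=-4$. Since $\sum_i(y,\rho^iy)=5y_M^2=12$, there is an $i$ with $(y,\rho^iy)\geq4$. The class $y+\rho^iy$ has non-negative square and product $24\leq k$ with $v$, and its projection to $T_\IQ$ is zero. This contradicts $\omega\notin\Delta$.
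\end{proof}

\section{Symmetries of the chambers}\label{symmetries}

From now on $m\geq2$, $a\geq1$ and $\rk T\geq2$. For a chamber $K$, let $\Gamma_K$ be the group of isometries of $M$ which send $v$ to $\pm v$ and preserve $K$. It acts properly on the hyperbolic space $C_T/\IR_{>0}$. It is finite if some vector of $C_T$ has a finite orbit. It is also finite if $K$ has finite volume, for instance if $K$ lies in a polyhedral cone contained in $\overline{C_T}$. All orbits below are $\Gamma_K$-orbits.

\subsection{Finite orbits}

\begin{lemma}\label{average}
Assume condition {\rm(3)} of Theorem \ref{main}, and let $K$ be a chamber.
\begin{enumerate}
\item[(i)] For each $\omega\notin\Delta$, any two $\omega$-chambers in $K$ are equivalent under $\Gamma_K$.
\item[(ii)] If a jumping wall $s^\perp$ meets $K$ and $s_T$ has a finite orbit, the sum of this orbit is zero. Hence $s_T$ is orthogonal to every vector fixed by $\Gamma_K$, and no linear combination of such vectors $s_T$ is positive on $K$.
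\end{enumerate}
\end{lemma}

\begin{proof}
(i) An isomorphism between the corresponding pairs induces a monodromy operator which commutes with $\rho$ and sends one $\omega$-chamber to the other. Its extension to $\Lambda$ restricts to an element of $\Gamma_K$.

(ii) Let $V$ be the span of the orbit and $\psi\colon T_\IR\to V^*$ the map given by the bilinear form. The group $\Gamma_K$ acts on $V^*$ through a finite quotient. Given $h\in K$, let $h'\in K$ be the average of the translates of $h$ by representatives of this quotient, so that $\psi(h')$ is fixed. Choose $\omega$ such that $s^\perp$ is an $\omega$-wall. The point $h'$ lies in the closure of some $\omega$-chamber. By (i), $\psi(h')\in\psi(\overline D)$ for every $\omega$-chamber $D\subset K$. There are such $D$ on both sides of $s^\perp$, so $(s_T,h')=0$. Thus the sum of the orbit is orthogonal to every $h\in K$, and it vanishes. The remaining claims follow by averaging.
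\end{proof}

\begin{lemma}\label{orbit}
Let $y\in T_\IQ$ have constant sign on $K$ and be orthogonal to all isotropic vectors of $\overline K$. Then $y$ has a finite orbit.
\end{lemma}

\begin{proof}
Let $V$ be the span of these isotropic vectors. If $V=0$, then $K$ is bounded and $\Gamma_K$ is finite. If $\dim V\geq2$, the orbit of $y$ is a discrete subset of a sphere in the negative definite space $V^\perp$. Suppose that $V$ is a line. Then $\Gamma_K$ fixes it pointwise, since an eigenvalue other than $1$ would produce a second isotropic eigenvector in $\overline K$. So $\Gamma_K$ acts as a discrete group of Euclidean motions on the horosphere centred at $V$ through a point $h\in K$. By Bieberbach's theorem the orbit of $h$ is at finite Hausdorff distance from an affine subspace. The affine function $(y,\cdot)$ has constant sign on the orbit, so it is constant on this subspace and bounded on the orbit. Thus $(\gamma y,h)$ is bounded for $\gamma\in\Gamma_K$, which leaves finitely many possibilities for $\gamma y$.
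\end{proof}

\subsection{Isotropic vectors}

A primitive isotropic vector $f\in M$ has \emph{type} $(r,d)$ if $(f,v)=r$ and $\dv f=d$.

\begin{lemma}\label{isotropic}
Either let $(r,d)=(\dv v,1)$ and assume that $(p,m,a)$ is not in \eqref{noU}, or let $(r,d)=(p,p)$ and assume that $A_M$ is isotropic. Then one of the following holds:
\begin{enumerate}
\item[(i)] $M$ contains a vector $f$ of type $(r,d)$;
\item[(ii)] $p=m=5$, and $M$ contains a vector $f$ of type $(\ell d,d)$, where $\ell\nmid5k$ is a prime and $\ell d\leq k/2$.
\end{enumerate}
In both cases $v$ and $f$ span a primitive sublattice of $M$.
\end{lemma}

\begin{proof}
Put $M'=M$ if $d=1$ and $M'=pM^\vee$ if $d=p$, so that $(M',v)=r\IZ$. For every prime $\ell$, the even lattice $M'(1/d)\otimes\IZ_\ell$ contains a hyperbolic plane $\langle e,e'\rangle$. It is then spanned by the isotropic vectors $e'$ and $e+z-\frac12z^2e'$, with $z\in\langle e,e'\rangle^\perp$. A unit multiple $f_\ell$ of one of them has type $(r,d)$ in $M\otimes\IZ_\ell$.

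Choose an isotropic $f_0\in M_\IQ$ with $(f_0,v)=r$. We can take $f_\ell=f_0$ for almost all $\ell$, and by Witt's theorem $f_\ell=\gamma_\ell f_0$ with $\gamma_\ell\in SO(T\otimes\IQ_\ell)$. If all the $\gamma_\ell$ have trivial spinor norm, (i) follows from strong approximation for the indefinite space $T_\IQ$, whose dimension is at least three \cite[104:4]{OMeara}. We are free to compose $\gamma_\ell$ with a local rotation of $V=\langle v,f_0\rangle^\perp$. Such rotations have arbitrary spinor norm if $\dim V\geq3$ or $V$ is a hyperbolic plane \cite[91:6]{OMeara}. This covers all cases but $p=m=5$.

If $p=m=5$, the local spinor norms of $V$ are the local norms from $\IQ(\sqrt5)$. We may also move $f_0$ by a rational rotation of $T_\IQ$, whose spinor norm is arbitrary \cite[101:8]{OMeara}. So (i) holds if the product of the Hilbert symbols $(\operatorname{spin}\gamma_\ell,5)_\ell$ is $1$. Suppose that it is $-1$.

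If $5\nmid k/\dv v$, then $T\otimes\IZ_5$ is an orthogonal summand of $M\otimes\IZ_5$. It has a Jordan block of rank at least two, hence a rotation whose spinor norm is a non-square unit. Applying it to $f_5$ changes the sign.

Otherwise $r=d=\dv v$, because $A_M$ is anisotropic for $a=1$ and $M/5M^\vee$ is anisotropic for $a=3$. There is an integer prime to $k/d$, congruent to $2$ modulo $5$ and of absolute value at most $k/(2d)$. It has a prime factor $\ell\equiv\pm2\pmod5$. Put $e=f_\ell/d$, so that $v=e'+ke$ in a hyperbolic plane $\langle e,e'\rangle\subset M\otimes\IZ_\ell$. Its complement is even unimodular of rank two, so it contains a vector $z$ with $z^2=2(k-\ell)$. The vector $e''=e'+z-(k-\ell)e$ is primitive and isotropic, with $(e'',v)=\ell$. The product of the reflections in $z$ and in $e-e''/\ell$ fixes $v$ and sends $e$ to $e''/\ell$, and its spinor norm has odd valuation. Replacing $f_\ell$ by $de''/\ell$ therefore changes the sign. Strong approximation, followed by multiplication by $\ell$, gives (ii).

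Finally, if $\langle v,f\rangle$ is not primitive, then $v\equiv if\pmod{qM}$ for an integer $i$ and a prime $q$. This prime divides both $(f,v)/d$ and $k$. Only the type $(p,1)$ with $q=p$ is possible. There $\dv v=p$ forces $p\mid i$, which contradicts the primitivity of $v$.
\end{proof}

\subsection{Chambers along an isotropic wall}\label{along}

Fix $f$ of type $(r,d)$ with $\langle v,f\rangle$ primitive, and assume that $1\leq r\leq k$ or $r=d=k+1$. Then $f$ is admissible. For moduli spaces of sheaves, walls of the form $f^\perp$ give the Hilbert--Chow and Gieseker--Uhlenbeck contractions \cite{BM}.

We can write $M=U(d)\oplus N$ with $f\in U(d)$. The lattice $N\cong(f^\perp\cap M)/\IZ f$ is as in \S\ref{K3}, with $a'=a$ if $d=1$ and $a'=a-2$ if $d=p$. We identify $N_\IQ$ with $\langle v,f\rangle^\perp\subset T_\IQ$ and write $\bar s$ for the projection of $s$ to this space. The projection $N'$ of $M$ contains $N$, and $N'/N$ is cyclic of order $r/d$. We describe $h\in T_\IR$ by the coordinates $x=\bar h$ and $t=(h,f)/r$. Then
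\[
h^2=x^2-2kt^2,\qquad(h,s)=(x,\bar s)+(s,v)t\quad\text{if }(s,f)=0,
\]
and the distance $\delta$ from $h\in C_T$ to $f^\perp$ is given by $\cosh^2\delta=x^2/h^2$.

Let $C\in N\setminus\{0\}$ satisfy $C^2\geq-2$. Its lifts $s\in f^\perp\cap M$ differ by multiples of $f$, and they are admissible when $|(s,v)|\leq k$. Let $j_C$ be the largest value of $-(s,v)$ which does not exceed $k$. Thus $j_C>k-r$, and $j_C=k$ if $r=\dv v$. If $x_0\in N_\IR\cap C_T$ and $(x_0,C)>0$, then on every chamber whose closure contains $x_0$ we have
\begin{equation}\label{bound}
(x,C)\geq j_Ct,\qquad\text{and}\qquad(x,C)\geq k|t|\quad\text{if }r=\dv v.
\end{equation}
If $r=1$ and $C^2=0$, the lifts with $|(s,v)|=k+1$ are still admissible, so that
\begin{equation}\label{boundell}
(x,C)\geq(k+1)|t|.
\end{equation}

Suppose that $f^\perp$ is the only invariant wall through $x_0$. The \emph{chamber at $x_0$} is the chamber $K$ containing $(x_0,t)$ for small $t>0$. It has a facet in $f^\perp$. No root of $N$ is orthogonal to $x_0$, so we may identify $N$ with the N\'eron--Severi lattice of $\Sigma$ in such a way that $x_0$ is ample. We call $K$ \emph{rigid} if $\Gamma_K$ is finite or fixes $f_T$.

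For $\gamma\in\Gamma_K$ with $\gamma v=\epsilon v$ we put
\[
\chi(\gamma)=\frac{(f_T,\gamma f_T)}{|f_T|^2}=\frac{2k(f,\gamma f)}{r^2}-\epsilon.
\]
If $|\chi(\gamma)|>1$, it is the hyperbolic cosine of the distance between $f^\perp$ and $(\gamma f)^\perp$.

\begin{lemma}\label{rigid}
Let $K$ be the chamber at $x_0$, and assume that $a'\geq1$.
\begin{enumerate}
\item[(i)] The group $\Gamma_K$ is finite if $N\not\cong U(3)$, $g\geq2$ and $(g-1)j_C^2\geq k$ for all $(-2)$-curves $C$. It is also finite if $N\cong U(3)$ and $r=\dv v$.
\item[(ii)] Suppose that $k\geq2r-1$ and $4k\max(2,d)\geq5r^2$. Then $\chi(\gamma)\geq3/2$ for all $\gamma\in\Gamma_K$ with $\gamma f_T\neq f_T$. Consequently $\Gamma_K$ fixes $f_T$ if $x^2\geq4kt^2$ on $K$, and $K$ is rigid if $f_T$ has a finite orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R$ be the fixed curve of genus $g$. In the first case there are finitely many $(-2)$-curves, since $0\leq(C,R)\leq1$ and $R^2>0$. By Lemma \ref{nef}, the inequalities $t\geq0$ and $(x,C)\geq j_Ct$ imply that $x$ is nef and $x^2\geq2kt^2$. So they define a polyhedral cone in $\overline{C_T}$ containing $K$. For $U(3)$, with isotropic basis $E,E'$, we have $x^2=\frac23(x,E)(x,E')$. We conclude in the same way from \eqref{boundell} if $r=1$, and from \eqref{bound} and $k\geq3$ if $r=3$.

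(ii) The classes $f$ and $\gamma f$ are positive on $K$ and define distinct facets. So $f-\gamma f$ changes sign on $K$, and it is not admissible. If $\epsilon=1$ it is orthogonal to $v$, which gives $(f,\gamma f)\geq2$. If $\epsilon=-1$ its product with $v$ is $2r\leq k+1$. Then $(f-\gamma f+jv)^2\geq-2(f,\gamma f)-2$ for all $j$, which gives $(f,\gamma f)\geq1$. As $d$ divides $(f,\gamma f)$, we get $\chi(\gamma)\geq3/2$ in both cases. If $x^2\geq4kt^2$ on $K$, then $\cosh\delta\leq\sqrt2<3/2$ on $K$, so no such $\gamma$ exists. If $f_T$ has a finite orbit and such a $\gamma$ exists, then $f_T+\gamma f_T$ has positive square and a finite orbit, so $\Gamma_K$ is finite.
\end{proof}

\begin{lemma}\label{wedge}
Let $K$ be the chamber at $x_0$. Let $s^\perp$ and $s'^\perp$ be jumping walls through $x_0$ such that $s'_T-s_T$ is a non-zero multiple of $f_T$. Condition {\rm(3)} fails if $s_T$ and $f_T$ have finite orbits. It also fails if $K$ is rigid and both walls are $\omega$-walls for the same $\omega$.
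\end{lemma}

\begin{proof}
Both walls meet $K$, so the first claim follows from Lemma \ref{average}(ii). For the second we may suppose that $\Gamma_K$ fixes $f_T$. The two walls divide the half-space $t>0$ into three sectors, and the closure of the middle one meets $f^\perp$ in codimension two. So $K$ contains an $\omega$-chamber with no facet in $f^\perp$. It also contains one with such a facet, against Lemma \ref{average}(i).
\end{proof}

\begin{lemma}\label{pencil}
Let $z\in N$ be primitive in $N'$, with $z^2\leq-4$, and let $x_0$ be a general point of $z^\perp\cap N_\IR\cap C_T$. Then $f^\perp$ is the only invariant wall through $x_0$. Suppose moreover that $z=p\lambda$ for a twisted root $\lambda$, and let $K$ be the chamber at $x_0$. Then condition {\rm(3)} fails if $\lambda$ and $f_T$ have finite orbits, and also if $r\leq k$ and $K$ is rigid.
\end{lemma}

\begin{proof}
Let $u\in f^\perp\cap M$ be a lift of $z$. The sublattice $\langle v,f,u\rangle$ is primitive, so modulo $v$ a class of $M$ orthogonal to $x_0$ is $iu+jf$. Its square is $i^2z^2$, so it is admissible only if $i=0$.

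The twisted root $\lambda$ has a lift $\tilde\lambda\in f^\perp\cap M^\vee$ with $-r/d\leq(\tilde\lambda,v)\leq0$. No lift lies in $M+\IQ v$, because $\lambda\notin N'$. By Proposition \ref{walls}(ii), $\tilde\lambda$ and $\tilde\lambda+f/d$ define jumping walls through $x_0$. If $r\leq k$ and $s\in\Lambda_\omega$ is a root with $s_M=\tilde\lambda$, then both $s$ and $s+f$ are admissible. Now apply Lemma \ref{wedge}.
\end{proof}

\section{Failure of the Torelli theorem}\label{failure}

We assume that none of (a)--(e) holds, and we show that condition (3) fails. This will complete the proof of Theorem \ref{main}.

We first dispose of alternative (ii) of Lemma \ref{isotropic}. There $N\cong H_5$ and $[N':N]=\ell$. In a basis of twisted roots of $N^\vee$, at least one element $\lambda$ has $5\lambda$ primitive in $N'$. Since $j_C>k/2\geq2$, we have $j_C^2\geq k$, and Lemmas \ref{rigid}(i) and \ref{pencil} apply. So we may suppose below that alternative (i) holds.

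\subsection{Divisibility one: the Hilbert--Chow wall}\label{HC}

Suppose that $\dv v=1$, and that $(p,m,a)$ is not $(3,3,1)$, $(3,7,1)$ or one of \eqref{noU}. Take $f$ of type $(1,1)$, so that $M=\langle v,f\rangle\oplus N$, and a twisted root $\lambda$ of $N$. Let $K$ be as in Lemma \ref{pencil}. The numerical conditions of Lemma \ref{rigid}(ii) hold.

{\bf First case}: $\tau$ fixes a curve. If $g\geq2$, then $\Gamma_K$ is finite by Lemma \ref{rigid}(i). Otherwise Lemma \ref{nef}, \eqref{bound} and \eqref{boundell} show that on $K$ we have $x^2\geq4k^2t^2$ if $g=0$, and $x^2\geq2k(k+1)t^2$ if $g=1$. So $K$ is rigid, and (3) fails by Lemma \ref{pencil}.

{\bf Second case}: $(p,m,a)=(3,7,7)$ or $(5,4,4)$. It is enough to show that $f_T$ has a finite orbit. We identify $M$ with the algebraic Mukai lattice of $\Sigma$, $K$ with the ample cone of $\Sigma^{[n]}$ and $f^\perp$ with its Hilbert--Chow wall. The elements of $\Gamma_K$ which fix $v$ and act trivially on $A_M$ form a subgroup of finite index. Extended by the identity on the transcendental lattice, they are monodromy operators \cite[\S 9]{Markman}. So they are induced by automorphisms of $\Sigma^{[n]}$. These commute with $\tau^{[n]}$, since automorphisms act faithfully on $H^2$, and they permute the components of its fixed locus. Suppose that some component $F$ of positive dimension is contracted to a point by the Hilbert--Chow morphism. Then $\int_Fh^{\dim F}$ is a non-zero multiple of $t^{\dim F}$, and $f_T$ has a finite orbit.

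To find $F$, let $\mathfrak m$ be the ideal of a fixed point where $\tau$ acts, in suitable coordinates, by a scalar. If $j(j+1)/2<n<(j+1)(j+2)/2$, the ideals $I$ of colength $n$ with $\mathfrak m^{j+1}\subset I\subset\mathfrak m^j$ form a Grassmannian $F$ of positive dimension, fixed by $\tau^{[n]}$. The tangent space $\operatorname{Hom}(I,\cO_\Sigma/I)$ is graded in degrees $\leq0$, and the symplectic form pairs the degrees $i$ and $-2-i$. So only the degrees $0,-1,-2$ occur. As $p\geq3$, the invariant part is the part of degree $0$, which is the tangent space of $F$. Hence $F$ is a component of the fixed locus. If $n$ is a triangular number, we apply this to $n-1$ and add another isolated fixed point.

{\bf Third case}: $(p,m,a)=(7,3,3)$ or $(11,2,2)$. Here we bound an $\omega$-chamber instead of $K$. Given $\omega\notin\Delta$, say that $z\in N^\vee$ is \emph{realized} if $z=s_M$ for a root $s\in\Lambda_\omega$. This depends only on $z^2$ and on the class of $z$ in $A_N$. Let $D\subset K$ be an $\omega$-chamber with a facet in $f^\perp$. The classes $s+jf$ with $|j|\leq k$ are admissible, so $|(x,z)|\geq kt$ on $D$ for every realized $z$. We claim that $\lambda$ and $\omega$ can be chosen so that $\lambda$ is realized and
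\begin{equation}\label{three}
x^2\geq3kt^2\quad\text{on }D.
\end{equation}

For $p=11$ we have $N=U(11)$, with isotropic basis $E,E'$, and $\lambda=(E-E')/11$. Take $\omega$ from Proposition \ref{walls}(ii). On $D$ the numbers $(x,E)$ and $(x,E')$ are at least $(k+1)t$, and they differ by at least $11kt$. So $x^2=\frac2{11}(x,E)(x,E')\geq\frac2{11}(k+1)(12k+1)t^2$, which gives \eqref{three}.

For $p=7$ we view $N=U(7)\oplus K_7$ as the sublattice $\langle7E,E'\rangle\oplus K_7$ of $N_1=U\oplus K_7$, and we take $\lambda\in K_7^\vee$. Apply Lemma \ref{realize} to
\[
\lambda_1=\lambda,\qquad\lambda_2=E-\lambda,\qquad B=\begin{pmatrix}-2&1+\xi\\1+\bar\xi&-2\end{pmatrix},\qquad\det B=\pi\bar\pi.
\]
The fourteen roots $\rho^is_1$, $\rho^is_2$ form a cycle $\tilde A_{13}$ in which the two orbits alternate. A vector of $S\cap\omega^\perp$ is an integral combination of them whose coefficients add up to zero on each orbit. On the other hand, a combination of square $-2$ is a proper chain plus a multiple of the whole cycle, and its two sums are not both divisible by $7$. So $S\cap\omega^\perp$ has no root, and $\omega\notin\Delta$ because $\dv v=1$. The chains of odd length realize $\lambda+jE$ for $0\leq j\leq6$, hence all twisted roots of $N_1$ are realized.

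Given $(x,t)\in D$, let $E_1\in N_1$ be an isotropic vector with $\alpha=(x,E_1)>0$ minimal. Since $\discr N_1=7$, it lies in a hyperbolic plane whose complement is isometric to $K_7$. If $\lambda'$ is a twisted root of this complement, so are all the $\lambda'+jE_1$ in $N_1$. Thus the progression $(x,\lambda')+\IZ\alpha$ avoids the interval $(-kt,kt)$, and $\alpha\geq2kt$. Apply \eqref{horo} to an isotropic $z\in N_1$ with $|w-w_x|^2\leq8/7$. As $(x,z)\geq\alpha$, we get $x^2\geq\frac67\alpha^2\geq\frac{24}7k^2t^2$. This proves \eqref{three}.

Now let $D'\subset K$ be an $\omega$-chamber contained in the sector $0<(x,\lambda)<t$, with $x_0\in\overline{D'}$. If (3) holds, then $\gamma D'=D$ for some $\gamma\in\Gamma_K$, and the wall $(\gamma f)^\perp$ meets $\overline D\cap C_T$. By \eqref{three} the odd integer $\chi(\gamma)$ has absolute value at most $\sqrt3$, so it is $\pm1$. This means that $(f,\gamma f)=0$, or that $k=1$ and $(f,\gamma f)=\epsilon$. Accordingly $u=f-\epsilon\gamma f$, or $u=f+\epsilon\gamma f-v$, is a vector of $N$ with $u^2=0$, and $(\gamma f)^\perp$ has equation $(x,u)=t$. If $u\neq0$, then on $\overline K\cap C_T$ we have $(x,u)\neq0$, and $|(x,u)|\geq2t$ by \eqref{boundell}. So $u=0$ and $\gamma$ preserves $f^\perp$. This is absurd, because $D$ has a facet in $f^\perp$ and $D'$ has none.

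\subsection{Divisibility one: the lattices without twisted roots}

Suppose that $\dv v=1$, $(p,m,a)=(3,7,1)$ or $(3,3,1)$, and $k\geq3$. Then $M=U\oplus N$ and $N=U\oplus W$, with $W=E_6$ or $E_6\oplus E_8$. Choose the ample cone of $\Sigma$ so that the class $E$ of \eqref{horo} is nef. Let $R$ be the fixed curve of genus $g=3$ or $1$, and put $\alpha=(R,E)$. If $g=3$, then $\alpha\geq2$. If $g=1$, then $\alpha>0$. Indeed, otherwise $R$ and the two reducible fibres would be three invariant fibres of $|E|$, so $\tau$ would act trivially on the base and on the normal bundle of $R$.

Choose $z\in N^\vee\setminus N$ with $z\equiv E'+w\pmod{\IZ E}$ and $z^2=8/3-2k$, such that $|w-w_R|^2$ is at most $4/3$ if $g=3$ and at most $7/3$ if $g=1$. Since $z^2\leq-10/3$, formula \eqref{horo} gives $(z,R)<0$. As $(z,E)=1$, the hyperplane $z^\perp$ meets the ample cone, and $3z$ is primitive in $N$.

Let $e,f$ be the standard basis of the first summand $U$ of $M$. There are integers $i,i'$ such that $\lambda=e+2z+if$ and $\lambda'=e+z+i'f$ have square $2/3$. Their sum is a primitive vector of $M$ of divisibility one and square $8/3-z^2=2k$. As $M$ contains $U^{\oplus2}$, all such vectors are equivalent by Eichler's criterion \cite[Proposition 3.3]{GHS}. So we may assume that $v=\lambda+\lambda'$. Then $f$ has type $(2,1)$, $(\lambda,v)=k$ and $\lambda_T=z/2$.

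Let $x_0$ be a general ample class in $z^\perp$, and let $s\in M$ be orthogonal to $x_0$, with $\bar s\neq0$. Since $N'\subset\frac12N$, we have $\bar s^2\leq\frac94z^2$. Modulo $v$ we may assume that $(s,f)$ is $0$ or $1$. In the first case $s^2=\bar s^2<-2$. In the second $s^2+(s-v)^2=k+2\bar s^2\leq12-8k<-4$. So $f^\perp$ is the only invariant wall through $x_0$. By Proposition \ref{walls}(ii), $\lambda^\perp$ is a jumping $\omega$-wall for some $\omega$, and it meets the chamber $K$ at $x_0$.

Since $\tau$ fixes a rational curve and $j_C\geq k-1$, Lemma \ref{nef} gives $x^2\geq4(k-1)^2t^2\geq4kt^2$ on $K$. By Lemma \ref{rigid}(ii), every $\gamma\in\Gamma_K$ fixes $f_T=f-v/k$. It also fixes $v$, since otherwise $f-\gamma f=2v/k\notin M$. So $\gamma$ acts on $N$ and preserves the ample cone. It acts by $\pm1$ on $A_N\cong\IZ/3\IZ$. By the Torelli theorem for $K3$ surfaces it comes from an automorphism of $\Sigma$ acting by $\pm1$ on the transcendental lattice. This automorphism commutes with $\tau$, so $\gamma$ fixes the class $R$.

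If $\Gamma_K$ is finite, (3) fails by Lemma \ref{average}(ii), because $(\lambda_T,R)\neq0$. If it is infinite, then $R^2=0$, and $R\in\overline K$ because the orbits accumulate at the ray of $R$. The $\Gamma_K$-invariant function $(h,R)/\sqrt{h^2}$ then has infimum zero on $K$. It has a positive lower bound on the half-space $(h,z)\geq0$, which contains an $\omega$-chamber of $K$. So (3) fails by Lemma \ref{average}(i).

\subsection{Divisibility one: the lattices without a hyperbolic plane}

Suppose that $\dv v=1$ and that $(p,m,a)$ is in \eqref{noU}. The quadratic space $M/pM^\vee$ is anisotropic, of dimension $0,1,2,1$ in the four cases. So $(3,10,4)$ does not occur, and $p\nmid k$. When the dimension is one, we have
\begin{equation}\label{cong}
(s,v)^2\equiv2ks^2\pmod p\qquad\text{for all }s\in M.
\end{equation}
Since $M$ has roots, this gives $k\equiv2\pmod3$ for $(3,9,5)$, and $k\equiv\pm1\pmod5$ for $(5,5,3)$. Thus either $k=1$ or $k\geq p-1$.

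{\bf First case}: $k\geq p-1$. Take $f$ of type $(p,p)$, a twisted root of $N$, and $K$ as in Lemma \ref{pencil}. We show that $\Gamma_K$ is finite. Recall that $j_C>k-p$.

For $(3,9,5)$ we have $g=3$, and $j_C\geq\max(1,k-2)$ for all roots by \eqref{cong}. For $(5,5,3)$ we have $g=2$ and $j_C^2\equiv k\pmod 5$. So $j_C\geq2$ if $k=4$, $j_C\geq4$ if $k=6$, and $j_C\geq k-4$ if $k\geq9$. For $(3,8,6)$ we have $g=2$ and $j_C\geq k-2$. Lemma \ref{rigid}(i) applies in all these cases, except for $(3,8,6)$ with $k=2$.

In this last case $N$ is generated by classes $A,C_1,\dots,C_6$ with
\[
A^2=2,\quad C_i^2=-2,\quad(A,C_i)=(C_i,C_j)=1\ \ (i\neq j),\quad\textstyle\sum C_i=3A,
\]
because this lattice is even, hyperbolic and $3$-elementary of rank $6$ and discriminant $3^4$. We may take $A$ nef, so that the roots $C_i$ and $A-C_i$ are effective. The product of a lift with $v$ defines a non-zero linear form on $N/3N^\vee$. It takes the same value on all the $C_i$, since $C_i-C_j\in3N^\vee$. After possibly exchanging the $C_i$ with the $A-C_i$, and replacing $(v,f)$ by $(-v,-f)$ before defining $K$, we get $j_{C_i}=2$. So $K$ lies in the polyhedral cone
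\[
0\leq2t\leq(x,C_i)\leq(x,A),\qquad 1\leq i\leq6.
\]
Put $b=(x,A)/2$ and $y_i=(x,C_i)-b$. Then $\sum y_i=0$ and $x^2=2b^2-\frac13\sum y_i^2$. On the cone we have $\sum(y_i+b-2t)(b-y_i)\geq0$, that is $\sum y_i^2\leq6b(b-2t)$. Hence $x^2\geq4bt\geq4t^2=2kt^2$, and $\Gamma_K$ is finite.

{\bf Second case}: $k=1$ and $(p,m,a)=(5,5,3)$. The lattice $T(1/5)$ is even, of rank three and discriminant two. So $T=U(5)\oplus\IZ z$ with $z^2=-10$, and $M$ is generated by $T$ and $(v+z)/2$. Let $E,E'$ be the standard basis of $U(5)$. By \eqref{cong}, the invariant walls are defined by the roots $s$ with $(s,v)=1$, that is by the vectors $2s-v\in z+2T$ of square $-10$. The product of two such vectors is an odd multiple of $10$, so these walls are pairwise disjoint. Hence the walls of $z$, $2E-z$ and $2E'-z$ bound a chamber $K$. It is the ideal triangle with vertices $E$, $E'$, $E+E'-z$, so $\Gamma_K$ is finite. The vectors
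\[
\lambda_\pm=\tfrac12v+\tfrac1{10}z\pm\tfrac15(E-E')\in M^\vee\setminus M
\]
are isotropic, have product $1$ with $v$, and separate $E$ from $E'$. They define jumping walls meeting $K$. As $(\lambda_++\lambda_-)_T=z/5$ is positive on $K$, (3) fails by Lemma \ref{average}(ii).

{\bf Third case}: $k=1$ and $(p,m,a)=(3,8,6)$. By \cite[Appendix A]{BCS}, $T=\IZ h_0\oplus W$ with $h_0^2=6$ and $W=E_6^\vee(3)$. So $M$ is generated by $T$ and $(v+h_0)/2$. Let $s\in M$ define an invariant wall. Then $(s,h_0)$ is a multiple of $3$, non-zero because $W$ has no root, and $|s_T|^2\leq5/2$. So $h_0$ lies in a chamber $K$, and $(s,h_0)^2/|s_T|^2\geq18/5$.

The lattice $W$ has $27$ pairs of vectors $\pm w$ of square $-4$, and the roots $(v+h_0)/2\pm w$ are admissible. So $|(y,w)|\leq3$ whenever $y\in W_\IR$ and $h_0+y\in K$. The invariants of degree two and four of the Weyl group of $E_6$ are multiples of $|y|^2$ and $|y|^4$. Averaging over the sphere to find the constants, we get
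\[
\sum(y,w)^2=18|y|^2,\qquad\sum(y,w)^4=27|y|^4,
\]
with sums over the $27$ pairs. The inequalities $|(y,w)|\leq3$ therefore imply $27|y|^4\leq162|y|^2$, that is $(h_0+y)^2\geq0$. So $\Gamma_K$ is finite and fixes a point of $K$. Since $\Gamma_K$ contains $-1$ on $W$, this point is a multiple of $h_0$.

Let $w'$ be a twisted root of $W$. The vector $\lambda=v/2+h_0/6+w'\in M^\vee\setminus M$ is isotropic, with $(\lambda,v)=(\lambda,h_0)=1$ and $(\lambda,h_0)^2/|\lambda_T|^2=2<18/5$. So $\lambda^\perp$ is closer to $h_0$ than every invariant wall. It is a jumping wall which meets $K$ and misses $h_0$, and (3) fails by Lemma \ref{average}(ii).

\subsection{Divisibility $p$ and $a=1$}

The number $(v/p)^2=2\kappa/p$ is a non-zero value of the discriminant form of $M$. So $3\nmid\kappa$ if $p=3$, $\kappa\equiv\pm1\pmod5$ if $p=5$, and $\kappa\equiv3,5,6\pmod7$ if $p=7$; no other prime occurs. As we are not in case (e), we have $\kappa\geq9$ for $p=3,5$ and $\kappa\geq5$ for $p=7$. Take $f$ of type $(p,1)$, so that $N'=N^\vee$.

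{\bf First case}: $N\not\cong H_5$. Take $\omega$, $y$ and $c$ from the relevant one of the first five rows of Lemma \ref{table}. The lattice $N$ contains $U$, hence a vector $z$ of square $-4$ which is primitive in $N'$. Let $x_0$ be as in Lemma \ref{pencil}, let $K$ be the chamber at $x_0$, and let $u\in f^\perp\cap M$ be the lift of $z$ with $(u,v)=pc$. By Lemma \ref{table}, the classes $u+y$ and $-(2cf-u+y)$ are admissible. They define jumping $\omega$-walls as in Lemma \ref{wedge}. By Lemma \ref{nef} we have $x^2\geq2k^2t^2$ on $K$. Since $k\geq2p-1$ and $8k\geq5p^2$, the chamber $K$ is rigid by Lemma \ref{rigid}(ii), and (3) fails.

{\bf Second case}: $N\cong H_5$. We first find $u\in M$ with $u^2\leq-4$ and $\bar u^2<0$, such that $\langle v,u\rangle$ is primitive and $u+y$ is admissible for some $y$ from Lemma \ref{table}.

If $\kappa\geq14$, take $u=2s+3f$, where $s$ is a root orthogonal to $v$ and $f$. The lattice $\langle v,f,s\rangle$ is primitive, hence so is $\langle v,u\rangle$. For $y$ from the second row, \eqref{uy} gives the values $0$ and $2\kappa-30$, so $u+y$ is admissible.

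If $\kappa=9$ or $11$, we take $(u,f)=1$, so that $u^2=\bar u^2+2c-2\kappa/5$. Here $c$ is arbitrary, and $\bar u$ ranges over one of the two opposite classes of $A_N$ with square $2\kappa/5$ modulo $2$. The lattice $N^\vee\cong H_5(1/5)$ has primitive vectors of square $-22/5$ and $-58/5$. For $\kappa=9$ we use $\bar u^2=-22/5$ and the second row, and for $\kappa=11$ we use $\bar u^2=-58/5$ and the last row. In both cases $u^2=-4$.

Thus $u^\perp$ is a jumping wall, and it crosses $f^\perp$ at a point $x_0$. Moreover $(u_T,f_T)=(u,f)-5c/(2\kappa)\neq0$. Let $K$ be a chamber which meets $u^\perp$ and has $x_0$ in its closure. The roots of $N$ define invariant walls, so there are simple roots $C,C'$ which are positive on $K$. One of them, say $C$, is positive at $x_0$, and $(x,C)\geq k|t|$ on $K$ by \eqref{bound}. Hence on $\overline K$
\[
x^2=\tfrac25\bigl((x,C)^2+3(x,C)(x,C')+(x,C')^2\bigr)\geq\tfrac25k^2t^2\geq4kt^2.
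\]
So $\overline K$ contains no isotropic ray, and $\Gamma_K$ is finite. For $\gamma\in\Gamma_K$ the wall $(\gamma f)^\perp$ meets $\overline K$, so $|\chi(\gamma)|\leq\sqrt2$. As $k\geq45$, this forces $(f,\gamma f)=0$. Since $N$ is anisotropic we get $\gamma f=\pm f$, and $\gamma f_T=f_T$ because $f$ has constant sign on $K$. So (3) fails by Lemma \ref{average}(ii).

\subsection{Divisibility $p$ and $a\geq2$}

We distinguish three cases.

{\bf First case}: $a\geq3$, and $(p,m,a)$ is not $(3,3,3)$ or $(3,7,3)$. Take $f$ of type $(p,p)$, so that $M=\langle v,f\rangle\oplus N$. Then $g\geq1$ and $N$ has a twisted root. It is enough to show that the chamber $K$ of Lemma \ref{pencil} is rigid. If $g\geq2$ this follows from Lemma \ref{rigid}(i). If $g=1$, Lemma \ref{nef} gives $x^2\geq2k^2t^2\geq4kt^2$ on $K$, and Lemma \ref{rigid}(ii) applies when $k\geq2p$.

Let $g=1$ and $k=p$, and suppose that $\gamma f_T\neq f_T$ for some $\gamma\in\Gamma_K$. Put $f'=\gamma f$ if $\epsilon=-1$ and $f'=\gamma f-v$ if $\epsilon=1$. Then $f'\in pM^\vee$ is isotropic, $(f',v)=-p$ and $\chi(\gamma)=2(f,f')/p+1$. As in Lemma \ref{rigid}, the class $f-f'-v$ is not admissible, which gives $(f,f')>-p$. Also $\chi(\gamma)\leq\sqrt2$. Hence $(f,f')=0$, and $u=f+f'$ is an isotropic vector of $pN^\vee$, positive on $K$.

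Let $R$ be the fixed elliptic curve. We claim that $(x,u)\geq pkt$ on $K$. If $(R,u)>0$, this holds because $x-ktR$ is nef. Otherwise $u=jR$. The $(-2)$-curves span $N_\IQ$, so one of them has $(C,R)=1$ by Lemma \ref{nef}. Hence $p\mid j$, and the claim follows from \eqref{bound}. Therefore $(h,f')=(x,u)-pt\geq(k-1)pt$ on $K$. So $f'$ defines no facet of $K$ outside $f^\perp$, a contradiction. Thus $K$ is rigid.

{\bf Second case}: $(p,m,a)$ is in \eqref{split} and $k>3$. Take $f$ of type $(p,p)$. Then $M=\langle v,f\rangle\oplus N$ and $N=U\oplus W$, with $W=0$, $E_8$ or $E_8^{\oplus2}$. Let $z$ be the root $E'-E$ if $W=0$, and a root of $W$ otherwise. Choose a general $x_0\in z^\perp\cap N_\IR$ with $(x_0,E)=1$, and with $x_0^2>2$ if $W\neq0$. The invariant walls through $x_0$ are $t=0$ and walls of the form $(x,z)=ipt$ with $i\in\IZ$. So there is a chamber $K$ which lies in the sector
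\[
0<(x,z)<pt
\]
and coincides with it near $x_0$.

By \eqref{bound}, $(x,E)\geq kt$ on $K$. If $W=0$, then $x^2=2(x,E)(x,E')\geq2k^2t^2$. If $W\neq0$, every root $C\equiv E'+w$ is positive at $x_0$ by \eqref{horo}. Choosing it with $|w-w_x|^2\leq2$, we get again $x^2\geq2(x,E)(x,C)\geq2k^2t^2$. So the isotropic vectors of $\overline K$ satisfy $t=0$, hence also $(x,z)=0$. By Lemma \ref{orbit}, $f_T$ and $z$ have finite orbits.

For $0<j<p$, the vector $\lambda=(iv+jf)/p-z$ belongs to $M^\vee\setminus(M+\IQ v)$. Its hyperplane $(x,z)=jt$ meets $K$, and
\[
(\lambda,v)=2i\kappa+j,\qquad\lambda^2=\frac{2i(i\kappa+j)}{p}-2.
\]
If $\kappa\geq2$, take $(i,j)=(1,p-1)$ and $(1,p-2)$. If $\kappa=1$, then $p\geq7$ and we take $(i,j)=(1,p-2)$ and $(2,p-4)$. Each choice has $0\leq(\lambda,v)\leq k$ and $\lambda^2\geq-2/p$. By Proposition \ref{walls}(ii) we get two jumping walls meeting $K$, whose normal vectors differ by a non-zero multiple of $f_T$. So (3) fails by Lemma \ref{average}(ii).

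{\bf Third case}: the remaining ones. Take $f$ of type $(p,1)$. Then $N'=N+\IZ z_0$, where $z_0$ is the projection of a vector having product $1$ with $f$; its class in $A_N\cong A_M$ is that of $-v/p$. For $(3,10,2)$ with $k=3$ we have $N=U(3)$. Otherwise $N=U\oplus W$, with $W=W_0$ in the first row below and $W=W_0\oplus E_8$ in the second:
\[
\begin{array}{c|cccc}
W_0&A_2^{\oplus2}&A_2^{\oplus3}&Q&A_2\oplus E_6\ \ (k=3)\\\hline
(p,m,a)&(3,8,2)&(3,7,3)&(5,4,2)&(3,6,2)\\
&(3,4,2)&(3,3,3)&(5,2,2)&(3,2,2)
\end{array}
\]
There is a twisted root $\lambda\notin N'$ of $U(3)$ or of $W_0$. Indeed, in the first three columns the twisted roots generate the non-cyclic group $A_N$, and for $k=3$ we have $(v/3)^2=2/3\not\equiv-2/3\pmod2$. For $N=U(3)$ we conclude by Lemmas \ref{rigid}(i) and \ref{pencil}.

In the other cases let $K$ be as in Lemma \ref{pencil}, with $(x_0,E)=1$ and $x_0^2$ large. For $i=1,2$, every $z\in iz_0+N$ is the projection of a class $s\in M$ with $(s,f)=i$ and $(s,v)=k$. This class satisfies
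\begin{equation}\label{slope}
s^2=z^2+\frac{2ki(p-i)}{p^2},
\end{equation}
and it is admissible if $s^2\geq-2$.

Let $(x,t)\in\overline K$ be isotropic. By Lemma \ref{nef} we have $x^2\geq2k^2t^2$, so $t=0$ and $x^2=0$. Suppose that $(x,E)>0$. The squared covering radius of $W$ is at most $3$. So there is $z\in z_0+N$ with $z\equiv E'+w$, $|w-w_x|^2\leq3$ and $s^2=-2$. By \eqref{slope}, $z^2=-2-2k(p-1)/p^2\leq-10/3$. As $x_0^2$ is large, \eqref{horo} gives $(x_0,z)>0$, so $s$ is positive on $K$ and $(x,z)\geq0$. But then \eqref{horo} gives $x^2>0$. Hence the isotropic vectors of $\overline K$ are multiples of $E$.

By Lemma \ref{orbit}, $s_T$ has a finite orbit for every admissible $s\in M$ orthogonal to $E$. This applies to $f$ and to the roots of $W$. For $p=5$ it also applies, by \eqref{slope}, to the classes with $\bar s\in Q^\vee\cap(2z_0+N)$ and $|\bar s|^2\leq4$. By \S\ref{lattices}, these vectors $s_T$ span $\IQ f_T\oplus W_\IQ$. So $\lambda$ and $f_T$ have finite orbits, and (3) fails by Lemma \ref{pencil}. The proof of Theorem \ref{main} is complete. \qed

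\section{Examples and final remarks}\label{examples}

\subsection{Many pairs with the same period}

Let $(p,m,a)=(3,10,2)$ and $\dv v=1$. This is the action of the natural automorphism on $\Sigma^{[n]}$, where the $K3$ surface $\Sigma$ is a cyclic triple cover of a smooth quadric. In the notation of \S\ref{HC} we have $N=U(3)$, and $x^2\geq\frac23(k+1)^2t^2\geq\frac83kt^2$ on $K$. So $\cosh\delta\leq2$ on $K$. Since $\chi(\gamma)$ is an odd integer, Lemma \ref{rigid}(ii) shows that $\Gamma_K$ fixes $f_T$. It then preserves the set $\{\pm\lambda\}$ of twisted roots of $N$, hence the function $|(x,\lambda)|/t$.

If $\lambda$ is realized at $\omega$, the hyperplanes $(x,\lambda)=jt$ with $0\leq j\leq k$ are $\omega$-walls meeting $K$. So the fibre of $\cM_K$ over $\omega$ contains at least $k+1=n$ pairwise non-isomorphic pairs $(X,\sigma)$. Such periods occur when the quadric becomes a cone. For the $K3$ surfaces themselves, this degeneration only produces different markings of one pair \cite[\S 2]{AEH}.

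\subsection{Fourfolds}

For $n=2$ and a ball of positive dimension, the equivalent conditions of Theorem \ref{main} hold exactly when $T=\langle6\rangle$, the case noticed in \cite[\S 7.1]{Ball}, or $T=N\oplus\langle-2\rangle$ with $N$ one of
\[
U,\qquad U\oplus E_8,\qquad U\oplus E_8^{\oplus2},\qquad U\oplus E_6,\qquad U\oplus E_6\oplus E_8.
\]

\subsection{Ball quotients}

In the cases (a)--(e) no period outside $\Delta$ has to be removed, and the quasi-projective ball quotients of \cite[Corollary 6.5]{Ball}, one for each chamber, parametrize all $(\rho,T)$-polarized manifolds. In every other case, Theorem \ref{main} provides at least one component $\cM_K$ on which the period does not determine $(X,\sigma)$. It does not claim this for every component. When $\dv v=1$, Corollary \ref{perchamber} decides the injectivity of the marked period map on each component separately.

\end{document}
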